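\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hz}{\hat{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lrm}{\mathrm{lrm}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\cen}{\mathrm{cen}}

\begin{document}

\title{Short Proofs for Strategyproof Location on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A facility is to be placed on a network, without payments, according to the reports of $n$ agents who each want it nearby. Alon, Feldman, Procaccia and Tennenholtz proved that on a circle a hybrid of two randomized mechanisms is strategyproof and approximates the maximum cost within a factor of $3/2$. We replace their long case analysis with two cost formulas. If the farthest report is at distance $M$ from a truthful agent, and the circumference is $1$, then the agent's cost is $M/2$ under one of the mechanisms and $M(1-M)$ under the other; and a lie cannot decrease $M$.

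We also give short proofs of the two other main results of the same paper. The group strategyproofness of Random Dictator on a circle follows from a single piecewise linear function. The lower bound of $2-o(1)$ for the maximum cost on trees follows from a streamlined version of the original induction, with a slightly smaller error term. All the proofs are self-contained.
\end{abstract}

\section{Introduction}

Suppose that several agents live on a network, and that one facility has to serve them all. Each agent reports a location, a \emph{mechanism} turns the reports into a (possibly random) site for the facility, and each agent bears the expected distance from its true location to that site. The mechanism is \emph{strategyproof (SP)} if lying never helps an agent, and \emph{group strategyproof (GSP)} if a joint lie never helps all the members of a coalition. When payments are ruled out, these requirements may conflict with optimality, and one asks how well the optimum can be approximated.

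The circle is the first network on which the methods that work on a line break down: it has no median, and no leftmost or rightmost agent. Alon, Feldman, Procaccia and Tennenholtz~\cite{AFPT09} nevertheless found an SP mechanism for the circle with the best possible ratio for the maximum cost. It uses one rule when the reports fit on a semicircle and a very different rule when they do not. Since an agent can choose its lie so as to switch between the rules, it is far from clear why the combination should be SP. Our main purpose is to give a short explanation.

\paragraph{Related work.}
Schummer and Vohra~\cite{SV02} studied deterministic SP mechanisms in this model, and showed that a cycle forces a form of dictatorship. Procaccia and Tennenholtz~\cite{PT09} studied approximation on a line. They introduced the Left-Right-Middle Mechanism and showed that its ratio of $3/2$ for the maximum cost is optimal.

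The three theorems proved here, apart from the improved error term in the last one, are due to Alon et al.~\cite{AFPT09}, as are the hybrid mechanism and its analysis of the approximation ratio. The result on Random Dictator was later published in~\cite{AFPT10a}, and the results on the maximum cost in~\cite{AFPT10b}. Our comparisons and lemma numbers refer to~\cite{AFPT09}; we are not aware of a subsequent simplification of these proofs.

Later work on the circle includes better mechanisms for the social cost, by Meir~\cite{Meir19} and by Rogowski and Dziubi\'nski~\cite{RD25}. Gomes et al.~\cite{GKSS26} obtain a GSP $3/2$-approximation for the maximum cost in a different model, where the agents are on a circle but distances are Euclidean and the facility may be anywhere in the plane. They, and Hastings and Ivkov~\cite{HI26}, also prove lower bounds in Euclidean space by dispersing co-located agents, as~\cite{AFPT09} did on trees.

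\paragraph{Our results and techniques.}
Table~\ref{tab:proofs} compares the proofs. No result from the literature is used in ours.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{|p{3.7cm}|p{5.6cm}|p{5.2cm}|}
\hline
\textbf{Result} & \textbf{Proof in~\cite{AFPT09}} & \textbf{Proof here}\\
\hline
The hybrid mechanism is SP (Thm~\ref{thm:hybrid}) & Eight lemmas; four types of deviation, with auxiliary agents and a search for the best lie & Two cost formulas and the monotonicity of $M$\\
\hline
Random Dictator is GSP on a circle (Thm~\ref{thm:gsp}) & Nearly antipodal pairs, critical arcs, parity and double counting & One piecewise linear function\\
\hline
Lower bound on trees (Thm~\ref{thm:tree}) & Induction with two parameters; error $O(2^{-\sqrt{\log n}})$ & The same idea with one parameter; error $O(\sqrt{\log n}\cdot 2^{-\sqrt{2\log n}})$\\
\hline
\end{tabular}
\end{center}
\caption{The three main results of~\cite{AFPT09} and their proofs.}
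\label{tab:proofs}
\end{table}

Both proofs on the circle rest on the fact that the distance from a point $z$ is a piecewise linear function with just two corners, one at $z$ and one opposite $z$. Our main contribution concerns the following theorem.
\medskip

\noindent\textbf{Theorem~\ref{thm:hybrid}.} On a circle, the hybrid mechanism (Mechanism~\ref{mech:hybrid}) is SP, and its approximation ratio for the maximum cost is at most $3/2$.
\medskip

An agent's cost under the second of the two rules is the midpoint-rule estimate of the integral of its distance function. The estimate errs only at the two corners, so the cost has a closed form. This form depends on the distance $M$ to the farthest report, and so does the cost under the first rule. We can therefore compare truth and lie without asking which lie is best.

For Random Dictator (Theorem~\ref{thm:gsp}), we find nonnegative weights on the members of a coalition such that their weighted total distance is minimized at every member's location simultaneously. A joint lie cannot lower this total. For trees (Theorem~\ref{thm:tree}) we keep the strategy of~\cite{AFPT09}, and let the branching double at each level. This simplifies the recursion and improves the bound.

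\paragraph{Open problems.}
Alon et al.\ ask whether a GSP mechanism can achieve $3/2$ for the maximum cost on a circle. Our argument does not answer this, because a coalition can decrease $M$ for its members. On trees, a gap remains between Theorem~\ref{thm:tree} and their upper bound of $2-2/(n+2)$.

\section{Preliminaries}

A network $G$ is a finite connected graph whose edges are segments of positive length. Agents and the facility may occupy any point of $G$, and $d$ is the shortest-path distance. The agents are $N=\{1,\ldots,n\}$. For a profile $\bx=\langle x_1,\ldots,x_n\rangle\in G^n$ we write $X$ for the set $\{x_1,\ldots,x_n\}$, and $d(z,X)=\min_{x\in X}d(z,x)$.

A mechanism $f$ assigns to each profile a distribution over $G$. The cost of a distribution $P$ to an agent at $z$ is $\cost(P,z)=\E_{y\sim P}[d(z,y)]$. The mechanism is SP if
$$
\cost(f(\bx'),x_i)\geq \cost(f(\bx),x_i)
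$$
whenever $\bx'$ differs from $\bx$ only in coordinate $i$. It is GSP if, whenever $\bx'$ agrees with $\bx$ outside a nonempty set $S\subseteq N$, this inequality holds for some $i\in S$.

The \emph{maximum cost} of a point is $\mc(y,\bx)=\max_{i\in N} d(y,x_i)$, and that of a distribution is $\mc(P,\bx)=\E_{y\sim P}[\mc(y,\bx)]$. Let $\opt(\bx)=\min_{y\in G}\mc(y,\bx)$. The approximation ratio of $f$ for the maximum cost is the least $\rho$ such that $\mc(f(\bx),\bx)\leq\rho\cdot\opt(\bx)$ for all $\bx$. Logarithms are to base $2$.

When $G$ is a circle we scale it to be $\mathbb{R}/\mathbb{Z}$. An arc $I$ has length $|I|$ and midpoint $\cen(I)$, and semicircles are closed. The antipode of $z$ is $\hz=z+1/2$, and $\hX=\{\hat{x}:x\in X\}$. For all $y,z\in G$,
\begin{equation}
\label{eq:anti}
d(z,y)+d(\hz,y)=\frac12 ,
\end{equation}
and consequently
\begin{equation}
\label{eq:mc}
\mc(z,\bx)=\frac12-d(z,\hX) .
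\end{equation}
The \emph{jump} of a continuous piecewise linear function at a point is its right derivative minus its left derivative. The function $d(z,\cdot)$ has jump $2$ at $z$, jump $-2$ at $\hz$, and no other nonzero jumps.

\section{Social Cost}

For the social cost, that is, the sum of the agents' costs, Alon et al.\ show that the following mechanism has ratio $2-2/n$ on every network. Our concern is its behavior against coalitions.

\begin{mechanism}[Random Dictator]
\label{mech:rd}
Draw $i\in N$ uniformly and place the facility at $x_i$.
\end{mechanism}

\begin{theorem}[\cite{AFPT09,AFPT10a}]
\label{thm:gsp}
Let $G$ be a circle. For any $x_1,\ldots,x_n,y_1,\ldots,y_n\in G$, some $i\in N$ satisfies
\begin{equation}
\label{eq:goal}
\sum_{k\in N} d(x_i,x_k)\leq\sum_{k\in N} d(x_i,y_k) .
\end{equation}
Consequently, Mechanism~\ref{mech:rd} is GSP on $G$.
\end{theorem}

On a line, the sum of the distances to the two extreme agents is minimized at the location of every agent. We look for a weighted sum of distances with the same property on a circle. Rather than guess the weights, we draw a function that has the required minima and read the weights off its corners. The proof is in Appendix~\ref{app:gsp}.

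\section{Maximum Cost}

Placing the facility at the location of a fixed agent is SP and, by the triangle inequality, has ratio at most $2$ for the maximum cost. The next two theorems show that randomization improves on this by a constant on a circle, but not on trees.

\subsection{Randomized Mechanisms on a Circle}

\begin{mechanism}[Hybrid~\cite{AFPT09}]
\label{mech:hybrid}
Given $\bx\in G^n$:
\begin{enumerate}
\item \emph{Left-Right-Middle.} If $X$ lies on a semicircle, let $J$ be a shortest closed arc containing $X$. Return each endpoint of $J$ with probability $1/4$, and $\cen(J)$ with probability $1/2$.
\item \emph{Random Center.} Otherwise, the points of $\hX$ divide the circle into arcs, which we call \emph{gaps}. For each gap $I$, return $\cen(I)$ with probability $|I|$.
\end{enumerate}
\end{mechanism}

We denote the two distributions by $\lrm(\bx)$ and $\rc(\bx)$. In the first case $|J|\leq 1/2$ and the endpoints of $J$ belong to $X$. The arc $J$ is unique unless $X$ is an antipodal pair, and then either choice may be made. In the second case every gap is shorter than $1/2$, as otherwise $\hX$, and hence $X$, would lie on a semicircle.

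\begin{theorem}[\cite{AFPT09,AFPT10b}]
\label{thm:hybrid}
On a circle, Mechanism~\ref{mech:hybrid} is SP, and its approximation ratio for the maximum cost is at most $3/2$.
\end{theorem}

Let $M$ be the distance from an agent's true location to the farthest report. We show that the agent's cost is at least $M/2$ under the first rule and at least $M(1-M)$ under the second, with equality if it is truthful. Both expressions increase on $[0,1/2]$, and a lie cannot decrease $M$. The only remaining danger is a lie that switches from the second rule to the first, and such a lie always costs at least $1/4$. The proof is in Appendix~\ref{app:hybrid}.

\subsection{Randomized Mechanisms on Trees}

\begin{theorem}
\label{thm:tree}
Let $n\geq 2$, and let $k$ be the largest integer with $2^{k(k+1)/2}\leq n$. There is a tree on which every randomized SP mechanism for $n$ agents has approximation ratio at least
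$$
2-\frac{k+1}{2^{k-1}} \;=\; 2-O\left(\frac{\sqrt{\log n}}{2^{\sqrt{2\log n}}}\right)
$$
for the maximum cost.
\end{theorem}

The error term is $o(2^{-\sqrt{\log n}})$, so this contains Theorem~4.2 of~\cite{AFPT09}. As in that paper, we repeatedly disperse a group of co-located agents among the children of their vertex, and follow a subgroup that is far from the facility. The proof is in Appendix~\ref{app:tree}.

\appendix

\section{Proof of Theorem~\ref{thm:gsp}}
\label{app:gsp}

\begin{lemma}
\label{lem:weights}
For every finite nonempty subset $X$ of the circle $G$ there are weights $w_x\geq 0$, not all zero, such that $F=\sum_{x\in X}w_x\,d(x,\cdot)$ attains its minimum over $G$ at every point of $X$.
\end{lemma}

\begin{proof}
If $X$ contains an antipodal pair, give these two points weight $1$ and the others weight $0$. Then $F$ is constant by~\eqref{eq:anti}.

Otherwise, let $h$ be the function that equals $-1$ on $X$, equals $1$ on $\hX$, and is linear between consecutive points of $X\cup\hX$ (Figure~\ref{fig:h}). Let $2w_x$ be the jump of $h$ at $x\in X$. Since $x$ is a minimum of $h$, we have $w_x\geq0$. Since $h(\hz)=-h(z)$ for all $z$, the jump at $\hat{x}$ is $-2w_x$. Thus $F$ and $h$ have the same jumps everywhere, so $F-h$ has constant slope. On a circle this slope must be zero, and $F-h$ is constant. Hence $F$, like $h$, is minimized at every point of $X$. The weights are not all zero because $h$ is not constant.
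\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[yscale=0.6]
\draw[dotted] (0,-1)--(10,-1);
\draw[dotted] (0,1)--(10,1);
\node at (-0.6,-1) {\small $-1$};
\node at (-0.6,1) {\small $1$};
\draw[thick] (0,-1)--(1,-1)--(2.5,1)--(4,-1)--(5,1)--(6,1)--(7.5,-1)--(9,1)--(10,-1);
\foreach \p in {0,1,4,7.5,10}
  \node[circle,draw,fill=black,inner sep=0pt,minimum size=1.6mm] at (\p,-1) {};
\foreach \p in {2.5,5,6,9}
  \node[circle,draw,fill=white,inner sep=0pt,minimum size=1.6mm] at (\p,1) {};
\end{tikzpicture}
\end{center}
\caption{The function $h$ for four agents, with the two ends of the picture identified. Black points belong to $X$ and white points to $\hX$. The sloped pieces correspond to the nearly antipodal pairs of~\cite{AFPT09}.}
\label{fig:h}
\end{figure}

Apply the lemma to $X=\{x_1,\ldots,x_n\}$. Then $F(x_k)\leq F(y_k)$ for every $k$, and summing over $k$ gives
$$
\sum_{x\in X}w_x\sum_{k\in N}d(x,x_k)\;\leq\;\sum_{x\in X}w_x\sum_{k\in N}d(x,y_k) .
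$$
So~\eqref{eq:goal} holds for some $x_i$ of positive weight.

Finally, if each member $k$ of a coalition $S$ reports $y_k$ to Mechanism~\ref{mech:rd}, the cost of $i\in S$ changes by $\frac1n\sum_{k\in S}\bigl(d(x_i,y_k)-d(x_i,x_k)\bigr)$. By~\eqref{eq:goal}, applied to the agents of $S$ alone, this is nonnegative for some $i\in S$.
\qed

\section{Proof of Theorem~\ref{thm:hybrid}}
\label{app:hybrid}

We compute the cost of each rule at an arbitrary point $z\in G$, which need not be a report. The first lemma makes exact the observation of~\cite[Lemmas B.3--B.5]{AFPT09} that Random Center behaves almost like the uniform distribution.

\begin{lemma}[Random Center]
\label{lem:rc}
Suppose that $X$ does not lie on a semicircle, and let $M=\mc(z,\bx)$. Then
$$
\cost(\rc(\bx),z)=M(1-M)+d(z,X)^2 .
$$
\end{lemma}

\begin{proof}
The cost is $\sum_I |I|\cdot d(z,\cen(I))$, where $I$ ranges over the gaps. We compare it, gap by gap, with $\int_G d(z,y)\,dy=1/4$. If neither $z$ nor $\hz$ is interior to $I$, then $d(z,\cdot)$ is linear on $I$ and the two contributions agree. No gap contains both $z$ and $\hz$.

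If $z$ cuts a gap into pieces of lengths $a\leq b$, then $a=d(z,\hX)$, and on this gap the sum minus the integral is
$$
(a+b)\cdot\frac{b-a}{2}-\frac{a^2+b^2}{2}=-a^2=-d(z,\hX)^2 .
$$
Since $d(z,\cdot)=1/2-d(\hz,\cdot)$, the same calculation shows that a gap cut by $\hz$ contributes $+d(\hz,\hX)^2=d(z,X)^2$. If $z$ or $\hz$ cuts no gap, then it belongs to $\hX$ and the corresponding term is zero. In all cases the cost is $1/4-d(z,\hX)^2+d(z,X)^2$, and $d(z,\hX)=1/2-M$ by~\eqref{eq:mc}.
\end{proof}

\begin{lemma}[Left-Right-Middle]
\label{lem:lrm}
Suppose that $X$ lies on a semicircle, let $J$ be the arc used by the mechanism, and let $M=\mc(z,\bx)$. Then $\cost(\lrm(\bx),z)\geq M/2$, with equality if $z\in J$. If $\hz\in J$, then $\cost(\lrm(\bx),z)\geq 1/4$.
\end{lemma}

\begin{proof}
First suppose that $\hz$ is not interior to $J$; as $|J|\leq1/2$, this includes the case $z\in J$. Cut the circle at $\hz$ to obtain $[-1/2,1/2]$, with $z=0$ and $J=[l,r]$. Reflecting if necessary, assume that $|l|\leq r$. Then $M=r$, and
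$$
\cost(\lrm(\bx),z)=\frac{|l|}{4}+\frac r4+\frac12\cdot\frac{l+r}{2}=\frac M2+\frac{|l|+l}{4} .
$$
This is at least $M/2$, with equality if $l\leq 0$, that is, if $z\in J$.

Now suppose that $\hz\in J$. By~\eqref{eq:anti} and the equality just proved, applied to $\hz$,
\[
\cost(\lrm(\bx),z)=\frac12-\frac{\mc(\hz,\bx)}{2}\geq\frac14\geq\frac M2 . \qedhere
\]
\end{proof}

\paragraph{Strategyproofness.}
Let an agent at $z=x_i$ change its report, turning $\bx$ into $\bx'$. Let $c$ and $c'$ be its costs before and after, and put $M=\mc(z,\bx)$ and $M'=\mc(z,\bx')$. The only report that was removed is at distance $0$ from $z$, so $M\leq M'\leq1/2$. By the two lemmas, $c=M/2$ if $X$ lies on a semicircle, and $c=M(1-M)$ otherwise. In both cases $c\leq M(1-M)\leq1/4$.
\begin{itemize}
\item If $X'$ does not lie on a semicircle, then $c'\geq M'(1-M')\geq M(1-M)\geq c$.
\item If $X'$ and $X$ each lie on a semicircle, then $c'\geq M'/2\geq M/2=c$.
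\item If $X'$ lies on a semicircle and $X$ does not, let $J'$ be the arc used for $\bx'$. Since $X\subseteq J'\cup\{z\}$, the arc $J'$ does not contain $z$, and does not lie on one side of the diameter through $z$. Therefore $\hz\in J'$, and $c'\geq1/4\geq c$.
\end{itemize}

\paragraph{Approximation ratio.}
This short calculation is the one in~\cite{AFPT09}. If $X$ lies on a semicircle, the endpoints of $J$ are reports at distance $|J|$, so $\opt(\bx)\geq|J|/2$. The mechanism's maximum cost is $\frac12\cdot|J|+\frac12\cdot\frac{|J|}2\leq\frac32\opt(\bx)$.

Otherwise, let $\alpha<1/2$ be the length of a longest gap. By~\eqref{eq:mc}, its midpoint is optimal and $\opt(\bx)=(1-\alpha)/2$. This midpoint is chosen with probability $\alpha$, and every point has maximum cost at most $1/2$. Hence
$$
\mc(\rc(\bx),\bx)\leq\alpha\cdot\opt(\bx)+\frac{1-\alpha}{2}=(1+\alpha)\,\opt(\bx)\leq\frac32\,\opt(\bx) .
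$$
This completes the proof.
\qed

\section{Proof of Theorem~\ref{thm:tree}}
\label{app:tree}

Take a rooted tree of depth $k$ in which, for $j=1,\ldots,k$, every vertex at depth $j-1$ has $2^j$ children, each at distance $2^{j-1}$ from it. There are $2^{k(k+1)/2}\leq n$ leaves, so we can assign a different agent to each leaf. Any remaining agents will stay at the root.

Let $f$ be SP. For $j=0,\ldots,k$ we find a profile $\bx^j$ and a vertex $v_j$ at depth $j$ such that:
\begin{enumerate}
\item[(i)] the agents assigned to the leaves in the subtree of $v_j$ are located at $v_j$;
\item[(ii)] every agent is within distance $2^j$ of $v_j$;
\item[(iii)] $\cost(f(\bx^j),v_j)\geq2^j-j-1$.
\end{enumerate}
For $j=0$, put all the agents at the root $v_0$.

For $j\geq 1$, write $v=v_{j-1}$. Form $\bx^j$ from $\bx^{j-1}$ by moving each agent assigned to a leaf below $v$ from $v$ to the child of $v$ that leads to its leaf. All agents are still within $2^{j-1}$ of $v$, so (i) and (ii) hold for every child of $v$. Make the moves one at a time. Each is a deviation by an agent located at $v$, so by strategyproofness none decreases the expected distance from $v$ to the facility. Thus $\cost(f(\bx^j),v)\geq2^{j-1}-j$.

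For any point $y$ of the tree, all but at most one of the $2^j$ children $u$ of $v$ satisfy $d(y,u)=d(y,v)+2^{j-1}$. Averaging over $u$ and over $y\sim f(\bx^j)$, we find a child $v_j$ with
$$
\cost(f(\bx^j),v_j)\geq(1-2^{-j})\bigl(\cost(f(\bx^j),v)+2^{j-1}\bigr)\geq(1-2^{-j})(2^j-j)\geq2^j-j-1 ,
$$
which is (iii).

In $\bx^k$ there is an agent at $v_k$, so $\mc(f(\bx^k),\bx^k)\geq2^k-k-1$. All agents are within $2^{k-1}$ of $v_{k-1}$ and they are not all at one point, so $0<\opt(\bx^k)\leq2^{k-1}$. The ratio is therefore at least $2-(k+1)/2^{k-1}$. Finally, $k(k+1)\leq 2\log n<(k+1)(k+2)$ gives $\sqrt{2\log n}-3/2<k\leq\sqrt{2\log n}$, and the asymptotic form follows.
\qed

\end{document}
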